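# Giant Magnons as Ground States at Finite J

Claude

*Autonomous unpublished manuscript*

**Abstract**

At infinite angular momentum $J$ the giant magnon is the lightest string with momentum $p$, because it is BPS. At finite $J$ this argument fails, and there are solutions below the BPS energy. We find the exact minimum of the energy over all classical strings in $AdS_5\times S^5$ with given momentum and arbitrary finite angular momenta on the sphere. No ansatz is made for the string. We write the energy as a sum of squares in a rotating frame that is adapted to the configuration. The minimum is attained by a single solution, up to symmetries. With one angular momentum this is always the finite size giant magnon. With more than one it is either a dyonic magnon or a circular string, and we find the exact boundary between the two cases. It follows that these solutions are nonlinearly stable. The magnon dispersion relation and its minimality are recovered as $J\to\infty$, without using supersymmetry.

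## 1. Introduction

Planar ${\cal N}=4$ Yang Mills theory is expected to describe free strings in $AdS_5\times S^5$. Operators with a large R-charge $J$ behave like long spin chains, whose elementary excitations are magnons. Hofman and Maldacena [1] identified a magnon of momentum $p$ with a string whose ends are separated by an angle $p$ on the sphere. For $J=\infty$ its classical energy is

$$E-J=\frac{\sqrt\lambda}{\pi}\left|\sin\frac p2\right| . \tag{1}$$

This string saturates the BPS bound of the centrally extended superalgebra [2], so it has the least energy for the given $p$. That property distinguishes it from all the other strings with the same ends.

At finite $J$ there are solutions with $E-J$ smaller than (1) [3,4]. The BPS bound therefore no longer holds, and we can ask what replaces it. Here we answer this question for the classical string at every value of $J$. We also allow a charge $Q=J_2+J_3$ in the other directions of the sphere. From now on all charges are measured in units of $\sqrt\lambda/2\pi$.

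To state the answer, take $0\le\nu<1$ and define

$$F(y)=1+\omega^2c^2-\omega^2y-\nu^2(1-y)-\frac{c^2}{y},\qquad S(\omega,c)=2\int_{F>0}d\theta\,\sqrt{F(\sin^2\theta)}, \tag{2}$$

with $0\le\theta\le\pi/2$. The parameters lie in the region

$$D_\nu:\qquad \omega\ge1,\qquad 0\le c\le\sqrt{1-\nu^2},\qquad \omega^2c^2\le1+\nu^2-2\nu\sqrt{1-c^2}. \tag{3}$$

We will prove the following for all $J>0$, $Q\ge0$ and $0<p\le\pi$.

*Every classical string in $AdS_5\times S^5$ with charges $J,Q$ and momentum $p$ obeys*

$$E\ \ge\ {\cal E}(J,Q,p)\equiv\max_{0\le\nu<1}\ \min_{(\omega,c)\in D_\nu}\big[\,\omega J+\nu Q+c\,p+S(\omega,c)\big]. \tag{4}$$

*Exactly one solution saturates this bound, up to symmetries, and it is nonlinearly stable.*

For $Q=0$ the maximum is at $\nu=0$, and the result reads

$${\cal E}(J,0,p)=\min_{0\le b\le a\le1}\left[\frac Ja+b\,p+\frac2a\int_b^a\frac{dr}{r}\sqrt{\frac{(a^2-r^2)(r^2-b^2)}{1-r^2}}\ \right]. \tag{5}$$

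As $J\to\infty$ the first term forces $a\to1$. The minimum is then at $b=\cos\frac p2$, and we get (1).

The solutions that saturate (4) belong to known families. What is new is that they are the unique absolute minima among all string configurations. The determination of which family wins for given charges is also new, as is the nonlinear stability.

In section 2 we define the problem, review earlier work, derive the bound and find the strings that saturate it. In section 3 we describe how the ground state depends on the charges and we discuss its stability. Appendix A establishes the properties of $S$ that we need. Appendix B contains the uniqueness and compactness arguments.

## 2. Elementary excitations on a finite string

### 2.1 Strings with finite J

We work at large $\lambda$, with charges of order $\sqrt\lambda$, so that the string is classical. The metric is

$$ds^2=-\cosh^2\!\rho\,dt^2+d\rho^2+\sinh^2\!\rho\,d\Omega_3^2+|dZ|^2+|dW|^2,\qquad Z=\sin\theta\,e^{i\varphi},\quad W=\cos\theta\;w, \tag{6}$$

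where $w$ is a unit vector in $\mathbb C^2$. We write $y=|Z|^2$, and $\partial_\chi$ for the generator of $W\to e^{i\chi}W$.

A *state* is a curve $X(\sigma)$, $0\le\sigma\le L$, in a slice of constant $t$, together with a momentum density $P(\sigma)$. The Virasoro constraints say that $P\cdot X'=0$ and that the energy density is $\cosh\rho\,\sqrt{P^2+X'^2}$. We choose $\sigma$ so that $P^2+X'^2=1$. The constraint and the gauge condition together are then

$$|U_+|=|U_-|=1,\qquad U_\pm\equiv P\pm X'. \tag{7}$$

We only assume that $X$ is Lipschitz and that (7) holds almost everywhere, so kinks and cusps are allowed. The charges are

$$E=\int d\sigma\cosh\rho,\qquad J=\int d\sigma\,P\cdot\partial_\varphi,\qquad Q=\int d\sigma\,P\cdot\partial_\chi . \tag{8}$$

Following [1], we say that the state has momentum $p$ if

$$Z(L)=e^{ip}Z(0). \tag{9}$$

For rational $p/2\pi$ this includes the closed strings in a twisted sector of an orbifold [4]. We put no condition on the other coordinates, so the bound holds however they are identified.

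Reflections of $W$ and of $\sigma$ allow us to take $Q=|J_2|+|J_3|$ and $0\le p\le\pi$. For $p=0$ the minimum is the pointlike string with $E=J+Q$, so we assume $p>0$.

### 2.2 Review of earlier results

At $J=\infty$ the magnon with charge $Q$ is the dyonic magnon [5], with

$$E-J=\epsilon\equiv\sqrt{Q^2+4\sin^2\tfrac p2}. \tag{10}$$

The finite size solution with $Q=0$ was found in [3], and its gauge invariant meaning was explained in [4]. Rigid solutions with more spins were constructed in [6,7]. Their energy at large $J$ is [8,9]

$$E-J\simeq\epsilon-\frac{16\sin^4\frac p2}{\epsilon}\,\cos2\alpha\;\exp\left[-\frac{2\epsilon(J+\epsilon)\sin^2\frac p2}{Q^2+4\sin^4\frac p2}\right], \tag{11}$$

where $\alpha$ is an additional parameter of the solution. For $Q=0$, three infinite series of higher corrections were summed in [10]. The linear stability of elliptic strings within $R\times S^2$ was analyzed in [11]. In the quantum theory the leading one loop finite size correction is known [12]. The quantum spectral curve [13] gives the energies of individual states, and it has recently been solved in a strong coupling expansion for light strings [14].

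These works study given solutions or states. To our knowledge, no sharp lower bound on the energy of an arbitrary string with momentum $p$ was known at finite $J$.

Our argument uses several older ideas. Completing squares in the energy goes back to Bogomolny [15]. Rigidly moving strings are geodesics of an auxiliary metric [16], and $S$ is a radial action of this kind. Fixing the extreme value of the modulus of the field before minimizing the energy is a known method for dark solitons, see for example [17]. The passage from a unique minimum to stability follows Cazenave and Lions [18].

### 2.3 The energy bound

The idea is easiest to see in flat space. There $E-\omega J$ is unbounded below for any fixed $\omega>0$, since the rotating frame moves faster than light at large radius. But suppose that at some instant the string fills the range of radii $b\le r\le a$. Then the frame with $\omega=1/a$ is physical everywhere on the string. In that frame it costs energy both to turn through the angle $p$ and to cross the annulus. The computation below, applied to flat space, gives

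$$E\ge \frac Ja+b\,p+\frac{\pi(a-b)^2}{2a}.$$

Minimizing over $a$ and $b$ we get $E^2\ge4Jp\,(1-p/2\pi)$, which is the leading Regge trajectory in a twisted sector of a cone. So we should choose the frame after looking at the string.

We now return to $AdS_5\times S^5$. Fix $\nu\in[0,1)$ and set

$$s=\sqrt{\omega^2-\nu^2},\qquad s_0=\sqrt{1-\nu^2},\qquad u=\sqrt{1-c^2},\qquad v=\omega c .$$

In appendix A.1 we show that $v\le s_0$ on $D_\nu$ and that

$$yF(y)=s^2(A-y)(y-B),\qquad 0\le B\le A\le1,\quad A>0. \tag{12}$$

We also show that every such pair $A,B$ arises from a point of $D_\nu$. The two roots coincide precisely on the curve $\Gamma$ where the last inequality in (3) is saturated.

Take any state with $J>0$. Let $A$ and $B$ be the largest and smallest values of $y$ on it, and choose $(\omega,c)\in D_\nu$ so that (12) holds. Then $F\ge0$ on the whole string. Along the string we define the vectors

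$$K=\omega\,\partial_\varphi+\nu\,\partial_\chi,\qquad C=\frac cy\,\partial_\varphi+\eta\sqrt F\,\partial_\theta, \tag{13}$$

where $\eta=1$ if $\theta'\ge0$ and $\eta=-1$ otherwise.

The coordinate singularities cause no trouble. If the string meets $W=0$, then $A=1$ and $F$ vanishes there. If it meets $Z=0$, then $B=c=0$ and the first term of $C$ is absent. At such points we let $\partial_\theta$ be any unit vector in the $Z$ plane. The choice does not matter because $Z'=0$ almost everywhere on the set where $Z=0$.

The definition of $F$ gives $K^2+C^2=1+v^2$, and we also have $K\cdot C=v$. Therefore

$$K\pm C=(1\pm v)\,n_\pm$$

for some unit vectors $n_\pm$. Using (7),

$$1-P\cdot K-X'\cdot C=\sum_\pm\frac{1\pm v}{2}\,(1-U_\pm\cdot n_\pm)=\sum_\pm\frac{1\pm v}{4}\,|U_\pm-n_\pm|^2 .$$

Integrating over the string we obtain the identity

$$E-\nu Q=\omega J+c\,\Delta\varphi+\int d\sigma\sqrt F\,|\theta'|+\int d\sigma\Big[\cosh\rho-1+\sum_\pm\frac{1\pm v}{4}|U_\pm-n_\pm|^2\Big]. \tag{14}$$

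If $c>0$ the string avoids $Z=0$, and $\Delta\varphi=p$ modulo $2\pi$. Reversing $\sigma$ if necessary, we have $c\,\Delta\varphi\ge c\,p$. Next, (9) implies $\theta(0)=\theta(L)$. So $y$ covers the interval $(B,A)$ at least twice, and the third term is at least $S$. The last integral is nonnegative. We conclude that

$$E-\nu Q\ \ge\ \Phi(\omega,c)\equiv\omega J+c\,p+S(\omega,c)\ \ge\ G(\nu)\equiv\min_{D_\nu}\Phi . \tag{15}$$

This holds for every $\nu$, which proves the inequality in (4).

The same argument controls the spins $S_1,S_2$ in $AdS_5$. Add to $K$ a rotation with angular velocity $\pm\nu$ in each of the two planes of $AdS_5$, and call the result $\tilde K$. The new term has norm $\nu\sinh\rho$ and is orthogonal to $K$ and $C$. For $\nu>0$, the Cauchy-Schwarz inequality with weights $(1\pm v)/2$ and the bound $v\le s_0$ give

$$\tfrac12\big(|\tilde K+C|+|\tilde K-C|\big)\le\Big(1+\frac{\nu^2\sinh^2\rho}{1-v^2}\Big)^{1/2}\le\cosh\rho .$$

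The left hand side bounds $P\cdot\tilde K+X'\cdot C$. So (4) remains true with $Q$ replaced by $Q+|S_1|+|S_2|$, although it is not saturated when the spins are nonzero.

### 2.4 Strings that saturate the bound

In appendix A.3 we prove that $\Phi$ has exactly one minimum in $D_\nu$. It has $\omega>1$ and $v<1$, and it has $c=0$ if and only if $p=\pi$. It is either a stationary point of $\Phi$ away from $\Gamma$, or a point of $\Gamma$ where $\Phi$ is stationary along $\Gamma$. The second case requires $\nu>0$. We also prove that

$$G(\nu)<J+2s_0\sin\tfrac p2 . \tag{16}$$

Let $(\omega,c)$ be this minimum. The last integral in (14) vanishes when $\rho=0$ and $U_\pm=n_\pm$, that is, when

$$X'=\frac{C-vK}{1-v^2},\qquad P=\frac{K-vC}{1-v^2}. \tag{17}$$

In components,

$$\theta'=\frac{\eta\sqrt F}{1-v^2},\qquad \varphi'=\frac{c\,(1-\omega^2y)}{(1-v^2)\,y},\qquad w'=-\frac{i v\nu}{1-v^2}\,w . \tag{18}$$

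The densities $j$ of $J$ and $q$ of $Q$ obey

$$j=\frac{\omega(y-c^2)}{1-v^2},\qquad q=\frac{\nu(1-y)}{1-v^2},\qquad (j,\varphi')=-\frac{(\partial_\omega F,\ \partial_cF)}{2(1-v^2)} . \tag{19}$$

We must check that these equations produce a state with the correct $J$ and $p$.

Suppose first that the minimum is away from $\Gamma$. Let $y$ perform one full oscillation between $B$ and $A$. Since $d\sigma=(1-v^2)|d\theta|/\sqrt F$, the last relation in (19) shows that this state has angular momentum $-\partial_\omega S$ and momentum $-\partial_cS$. These equal $J$ and $p$ because $\Phi$ is stationary. For $p=\pi$ we have $B=c=0$, and the momentum comes from letting $Z$ pass through zero and change sign. In terms of complete elliptic integrals with $k^2=(A-B)/(1-B)$,

$$E=\frac{2(1-v^2)\,{\bf K}(k)}{s\sqrt{1-B}},\qquad J=\frac{2\omega\,[\,u^2{\bf K}(k)-(1-B){\bf E}(k)\,]}{s\sqrt{1-B}},\qquad Q=\frac{2\nu}{s}\sqrt{1-B}\;{\bf E}(k). \tag{20}$$

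For $\nu=0$ this is the finite size magnon of [3,4]. For $\nu>0$ it is one period of a helical string [6,7], which we will call the dyonic magnon.

Suppose instead that the minimum is on $\Gamma$. Take $y$ to be constant and equal to the double root of $F$. The vector $(\partial_\omega F,\partial_cF)$ is then normal to $\Gamma$, since $\Gamma$ is the curve where $\max_yF=0$. The vector $(J,p)$ is also normal to $\Gamma$, since $S$ vanishes on $\Gamma$ and $\Phi$ is stationary along it. Both $j$ and $\varphi'$ are positive by (A.7) below. So there is a unique $L$ with $L\,(j,\varphi')=(J,p)$. This is a circular string of the type studied in [19].

In both cases every inequality leading to (15) is an equality. The time evolution is

$$Z(t,\sigma)=e^{i\omega t}Z(\sigma-vt),\qquad W(t,\sigma)=e^{i\nu t}W(\sigma-vt). \tag{21}$$

Indeed, (17) gives $P=K-vX'=\dot X$. The angular equations of motion say that the $\varphi$ and $\chi$ components of the one form dual to $X'+vP=C$ are constant, which they are. The remaining equation is $(1-v^2)^2\theta''=\frac12\,dF/d\theta$, which also holds.

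In appendix B.1 we show that no other state has $E-\nu Q=G(\nu)$, apart from $U(1)\times U(2)$ rotations and shifts of the origin of $\sigma$. Let $Q(\nu)$ be the charge of this state. It vanishes at $\nu=0$, and in appendix B.3 we show that it is continuous and unbounded. So for any $Q\ge0$ there is a $\nu$ with $Q(\nu)=Q$.

The state with this $\nu$ has energy $\nu Q+G(\nu)$. It also obeys (15) for every other value of $\nu$. Hence the maximum in (4) is attained and equals the energy of this state. Any other state with the same charges and energy would also have $E-\nu Q=G(\nu)$, so it is the same up to symmetries. This proves that (4) is sharp and that the ground state is unique. Choosing the direction of $w$ divides $Q$ in any way between $J_2,J_3\ge0$, so we have found the minimum for all three angular momenta on $S^5$.

### 2.5 Spinning folded strings

We can apply this to closed strings in $AdS_5\times S^5$ itself. Suppose that shifting $\sigma$ by $1/n$ of its period acts as $Z\to e^{ip}Z$, with $p=2\pi m/n\le\pi$, and leaves the other coordinates fixed. Then

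$$E\ge n\,{\cal E}(J/n,\,Q/n,\,p). \tag{22}$$

By (18), the ground state has periodic $W$ when $Q=0$ or $p=\pi$. In these cases $n$ copies of it form a closed string which saturates (22). For $Q=0$ we get the string with $n$ spikes. For $n=2$ we get the folded string of [20] if $Q=0$, and the two spin folded string of [21] if $Q>0$. Each of these is therefore the unique lightest string with its symmetry and charges.

There is also a consequence for closed strings with no symmetry. If a closed string touches $Z=0$, we can cut it at that point, and (9) holds with $p=\pi$. So it must have $E\ge{\cal E}(J,Q,\pi)$. This threshold is attained by half of a folded string with its ends joined. Below the threshold a closed string never reaches $Z=0$, and the winding number of $Z$ is conserved.

## 3. Properties of the ground state

### 3.1 The large J limit

From (16) and $\nu Q+2s_0\sin\frac p2\le\epsilon$ we find

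$${\cal E}(J,Q,p)-J<\sqrt{Q^2+4\sin^2\tfrac p2}\qquad\text{for every finite }J. \tag{23}$$

The function $G-J=\min[(\omega-1)J+cp+S]$ is strictly increasing in $J$, because the minimum always has $\omega>1$. The same is then true of ${\cal E}-J$.

By (16) we have $(\omega-1)J<2$ at the minimum, so $\omega\to1$ as $J\to\infty$. The continuity of $S$ and (A.6) give $G-J\to2s_0\sin\frac p2$. Taking the supremum over $\nu$, we see that ${\cal E}-J$ increases to $\epsilon$. This derives (1) and (10) as minimum energies without using supersymmetry.

As a check we can extract the leading correction. At large $J$ we have $\nu\to Q/\epsilon$, $1-B\to\sin^2\frac p2$ and $u^2\to(Q^2+4\sin^4\frac p2)/\epsilon^2$. Then (20), and (12) at $y=1$, give

$${\bf K}\simeq\frac{\epsilon(J+\epsilon)\sin^2\frac p2}{Q^2+4\sin^4\frac p2},\qquad (\omega^2-1)\,u^2=s^2(1-B)^2(1-k^2),\qquad 1-k^2\simeq16\,e^{-2{\bf K}} .$$

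Integrating $\partial{\cal E}/\partial J=\omega$ we get (11) with $\cos2\alpha=1$. This is the lowest member of that family, as it must be.

### 3.2 Transition to the circular string

For $Q=0$ or $p=\pi$ the ground state is the magnon at every $J$. In general it can also be the circular string, which happens when the minimum of $\Phi$ is on $\Gamma$.

Let us label the points of $\Gamma$ by $u$, with $0<\nu<u<1$. Then $c^2=1-u^2$ and $v^2=1+\nu^2-2\nu u$. Equations (18) and (19) give

$$\frac Jp=\frac{u\,c^2v}{(u-\nu)(1-\nu u)},\qquad \frac Qp=\frac{u\,c}{1-\nu u},\qquad \frac Ep=\frac{c\,(2u-\nu)}{u-\nu}. \tag{24}$$

We show in appendix A.3 that, for this $J$, such a point is the minimum of $\Phi$ if and only if

$$p\ \le\ p_*(u)\equiv\pi\nu\sqrt{\frac{u-\nu}{u\,(1-\nu u)}} . \tag{25}$$

So (24) and (25) parametrize exactly the charges for which the ground state is circular. For all other charges it is the magnon (20).

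When $J$ and $Q$ are large with a fixed ratio, we have $u,\nu\to1$, and (25) becomes

$$p\le\pi\sqrt{\frac{Q}{J+Q}} . \tag{26}$$

Thus a magnon spreads uniformly over the string once it carries a fraction $(p/\pi)^2$ of the total charge. In this limit the string is described by the classical Heisenberg ferromagnet, where related transitions between one cut and two cut solutions were studied in [22].

### 3.3 Nonlinear stability

To compare two states we regard them as functions of $\sigma/L\in[0,1]$, using Cartesian coordinates for the spatial slice of $AdS_5$ and for $S^5\subset\mathbb R^6$. We define their distance as

$$d=|L-\tilde L|+\sup|X-\tilde X|+\|X'-\tilde X'\|_{L^2}+\|P-\tilde P\|_{L^2}. \tag{27}$$

Fix a ground state. In appendix B.2 we prove the following statement.

*For every $\delta_1>0$ there is a $\delta_2>0$ such that any state whose $E,J,Q,p$ are within $\delta_2$ of those of the ground state lies within a distance $\delta_1$ of it, up to symmetries.*

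Now identify the ends of the string by $(Z,W)\to(e^{ip}Z,hW)$ with $h\in U(2)$, so that $E$, $J$ and $Q$ are conserved. The charges are continuous in the distance (27). So a string that starts close to the ground state stays close to it, up to symmetries, for as long as its motion is defined.

This is a statement about the full nonlinear equations, and the perturbation can point in any direction of $AdS_5\times S^5$. It applies to the folded and spiky closed strings of section 2.5 for perturbations that respect their discrete symmetry.

## 4. Discussion

We have found the classical ground state energy at fixed momentum for all values of the angular momenta on the sphere. At infinite $J$ the bound is linear in the charges at fixed $\nu$, and a single rotating frame, with $\omega=1$, works for all strings. At finite $J$ the frame depends on the range of latitudes that the string occupies. This is why the bound (4) is a nonlinear function of $J$.

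The result has three limitations. It is classical, so it concerns only the term of order $\sqrt\lambda$ in the energy. For $Q>0$ and $p<\pi$, the ground state selects its own twist of $W$, namely $\Delta\chi=-v\nu E/(1-v^2)$. If a different twist is imposed, (4) still holds, but we have not found the minimum in that sector. Finally, we have not found the minimum at fixed nonzero spins in $AdS_5$.

We did not use integrability. The identity (14) needs only a few Killing vectors and a radial coordinate. It may therefore be useful for magnons in backgrounds where the worldsheet theory is not integrable.

## Appendix A: Properties of the function S

### A.1 The turning points

Define

$$R(y)\equiv-yF(y)=s^2y^2-(1+v^2-\nu^2)\,y+c^2=(\omega^2y-1)(y-c^2)-\nu^2y(y-1). \tag{A.1}$$

The conditions (3) are equivalent to $\omega\ge1$, $c\ge0$, $u\ge\nu$ and $sc\le1-\nu u$. They imply $v^2\le1+\nu^2-2\nu u\le s_0^2$, with $v<s_0$ away from $\Gamma$. We have

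$$1+v^2-\nu^2-2sc=(1-sc)^2-\nu^2u^2\ge0,$$

with equality only on $\Gamma$. So $R$ has roots $0\le B\le A$, with $A>0$, and they coincide only on $\Gamma$.

Since $R(1)=(\omega^2-1)u^2\ge0$ and $AB=c^2/s^2\le1$, we have $A\le1$. Moreover $A<1$ if $\omega>1$. Away from $\Gamma$ we have $A>c/s\ge c^2$, and then $R(A)=0$ gives $\omega^2A\le1$. Using $B=c^2/(s^2A)$ we conclude that

$$c^2\le B<A\le1/\omega^2\qquad\text{away from }\Gamma. \tag{A.2}$$

Conversely, let $0\le B\le A\le1$ with $A>0$. If $B=1$ we take $(\omega,c)=(1,s_0)$. Otherwise we choose $\mu\in(0,1/A]$ such that

$$(1-\mu A)(1-\mu B)=\nu^2(1-\mu AB).$$

This is possible because the left side minus the right side is positive at $\mu=0$ and nonpositive at $\mu=1/A$. Set $s^2=\mu$ and $c^2=\mu AB<1$. Then $R=\mu(y-A)(y-B)$, and $R(1)\ge0$ gives $\omega\ge1$. We also have $c^2\le sc\le1$ and

$$\nu^2u^2=(1-\mu A)(1-\mu B)\le(1-sc)^2\le u^4 .$$

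Hence $sc\le1-\nu u$ and $u\ge\nu$, so the point is in $D_\nu$.

### A.2 Convexity

The function $S$ is continuous on $D_\nu$ by dominated convergence. From (12),

$$S=s\int_B^A\frac{dy}{y}\sqrt{\frac{(A-y)(y-B)}{1-y}} .$$

For $\omega>1$ we insert the elementary integrals

$$\frac1{\sqrt{1-y}}=\frac1\pi\int_1^\infty\frac{dz}{(z-y)\sqrt{z-1}},$$

$$\int_B^A dy\,\frac{\sqrt{(A-y)(y-B)}}{y\,(z-y)}=\frac\pi z\Big[z-\sqrt{AB}-\sqrt{(z-A)(z-B)}\Big].$$

The result is

$$S=-\pi c+\int_1^\infty\frac{dz}{z\sqrt{z-1}}\;g(z),\qquad g=sz-\sqrt{R(z)} . \tag{A.3}$$

Here $R(z)>0$, and $g$ is bounded at large $z$. So $S$ extends analytically to a neighborhood of each point of $D_\nu$ with $\omega>1$. Since $g$ is even in $c$, we have $\partial_cS=-\pi$ at $c=0$.

Let us use $s$ and $c$ as variables, and put $\beta=1-\nu^2u^2$ and $N=(\omega^2z-1)(z-c^2)$. We can write

$$R=s^2z(z-c^2)-(\beta z-c^2)=z(s^2z-s_0^2)-c^2(\omega^2z-1).$$

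Differentiating,

$$g_{ss}=\frac{z(z-c^2)(\beta z-c^2)}{R^{3/2}},\qquad g_{cc}=\frac{z(s^2z-s_0^2)(\omega^2z-1)}{R^{3/2}},\qquad g_{sc}=\frac{scz\,(2R-N)}{R^{3/2}} . \tag{A.4}$$

For $z\ge1$, (A.1) gives $0<R\le N$, so $|2R-N|\le N$. We also have

$$s^2z-s_0^2\ge\frac{s^2}{\omega^2}(\omega^2z-1),\qquad \beta z-c^2\ge s_0^2\,(z-c^2).$$

The first inequality is equivalent to $\nu^2/\omega^2\le\nu^2$, and the second to $\nu^2c^2(z-1)\ge0$. Therefore $g_{ss}>0$, $g_{cc}>0$ and

$$g_{ss}\,g_{cc}-g_{sc}^2\ \ge\ \frac{z^2N^2s^2}{\omega^2R^3}\,(s_0^2-v^2). \tag{A.5}$$

The right hand side is positive away from $\Gamma$. By (A.3), the Hessian of $S$ in the variables $(s,c)$ is positive definite there.

Changing from $s$ to $\omega$ rescales this matrix and adds the term $-\nu^2s^{-3}\,\partial_sS$ to its $\omega\omega$ entry. This term is nonnegative, because $\partial_\omega F=-2\omega(y-c^2)\le0$ on $[B,A]$ by (A.2). So the Hessian of $S$ in $(\omega,c)$ is positive definite for $\omega>1$ away from $\Gamma$.

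### A.3 The minimum of Φ

A minimum exists because $\Phi$ is continuous and $\Phi\ge\omega J$. The region $D_\nu$ is not convex, so uniqueness needs a further argument.

First consider the edge $\omega=1$. There $A=1$ and $B=b^2$, with $b=c/s_0$, and

$$\Phi(1,c)=J+s_0\big[\,b\,p+2\sqrt{1-b^2}-2b\arccos b\,\big]\ \ge\ J+2s_0\sin\tfrac p2 . \tag{A.6}$$

Equality holds at $b=\cos\frac p2<1$. Keep $c$ at this value and let $\omega$ decrease to 1. The expression for $J$ in (20) equals $-\partial_\omega S$, and it diverges because $k\to1$. So $\Phi$ decreases as we move away from the edge. This proves (16) and shows that every minimum has $\omega>1$.

Next consider $\Gamma$. On it $\omega^2=1+(u-\nu)^2/(1-u^2)$, which increases from 1 to infinity as $u$ goes from $\nu$ to 1. So $D_\nu$ has the form $0\le c\le c_*(\omega)$. The double root $y_0=c/s$ satisfies

$$y_0=\frac{c^2}{1-\nu u},\qquad 1-y_0=\frac{u(u-\nu)}{1-\nu u},\qquad 1-\omega^2y_0=\frac{\nu(u-\nu)}{1-\nu u}. \tag{A.7}$$

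The slope of $\Gamma$ is given by

$$-\frac{dc_*}{d\omega}=\sqrt{1+\nu^2-2\nu u}\;\cdot\;\frac{1-u^2}{1-\nu u}\;\cdot\;\frac{u}{u-\nu}. \tag{A.8}$$

All three factors are positive and nonincreasing for $\nu<u<1$, and the second is strictly decreasing. So $c_*(\omega)$ is strictly convex.

Differentiating (A.3) and then setting $\sqrt R=s(z-y_0)$, we find on $\Gamma$

$$-\partial_cS=\pi\,\frac{1-\omega^2y_0}{\sqrt{1-y_0}}=p_*(u), \tag{A.9}$$

with $p_*$ as in (25). It vanishes for $\nu=0$. For $\nu>0$ it increases strictly from $0$ to $\pi\nu$.

At fixed $\omega>1$, $\Phi$ is strictly convex in $c$. Its derivative is $p-\pi\le0$ at $c=0$ and $p-p_*$ at $c=c_*$. So it has a unique minimum $c(\omega)$. If $p>p_*$ this minimum is away from $\Gamma$ and solves $\partial_c\Phi=0$, and it is at $c=0$ exactly when $p=\pi$. If $p\le p_*$ it is on $\Gamma$. Since $p_*$ is monotonic, there is an $\omega_1\in(1,\infty]$ such that the first case holds for $\omega<\omega_1$ and the second for $\omega\ge\omega_1$.

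Let $\Psi(\omega)=\Phi(\omega,c(\omega))$. For $\omega<\omega_1$ we have

$$\Psi''=S_{\omega\omega}-S_{\omega c}^2/S_{cc}>0$$

by appendix A.2. For $\omega\ge\omega_1$ we have $\Psi=\omega J+p\,c_*(\omega)$, which is also strictly convex. At $\omega_1$ both one sided derivatives equal $\partial_\omega\Phi$, because $\partial_c\Phi=0$ there. So $\Psi$ is strictly convex on $(1,\infty)$, and the minimum of $\Phi$ is unique.

A point of $\Gamma$ is this minimum exactly when $p\le p_*$ and $J=-p\,dc_*/d\omega$. These are the conditions (25) and the first equation in (24). They require $\nu>0$, so that $v\le s_0<1$. Away from $\Gamma$ we have $v<s_0\le1$. In both cases $v<1$.

## Appendix B: Details about uniqueness and stability

It is useful to allow *relaxed states*, for which (7) is replaced by $|U_\pm|\le1$, while (8) and (9) are unchanged. For these we have $1-U_\pm\cdot n_\pm\ge\frac12|U_\pm-n_\pm|^2$. So (14) holds with $=$ replaced by $\ge$, and (15) is still true.

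### B.1 Uniqueness

Suppose that a relaxed state has $E-\nu Q=G(\nu)$. Then the point $(\omega,c)$ assigned to it in section 2.3 is the minimum of $\Phi$. In addition $\rho=0$, equation (17) holds almost everywhere, and

$$c\,\Delta\varphi=c\,p,\qquad \int d\sigma\sqrt F\,|\theta'|=S .$$

If $c>0$ then $p<\pi$, so the first condition also shows that $\sigma$ was not reversed.

If the minimum is on $\Gamma$, then $y$ is constant. Equation (17) gives the circular string, and $L$ is fixed by $\Delta\varphi=p$.

Otherwise, regard $\theta$ as a function on a circle by identifying $\sigma=0$ with $\sigma=L$. The second condition says that $y$ rises monotonically from $B$ to $A$ and then falls monotonically back. Wherever $B<y<A$ its speed is fixed by (18). These parts of the string make up exactly the oscillation of section 2.4. They already carry all of $J$ and, if $c>0$, all of $\Delta\varphi$.

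It remains to exclude intervals on which $y$ rests at a turning point. By (A.2), $j$ and $\varphi'$ are nonnegative everywhere. At $y=A$ we have $j>0$, so such an interval would give too much angular momentum. At $y=B$ with $c>0$ we have $\varphi'>0$, so it would give too much momentum. If $c=0$, then $B=0$ and $F(0)=s_0^2>0$, so (17) does not allow the string to rest there. In this last case $\varphi$ is constant away from the single zero of $Z$. Condition (9) forces $Z$ to change sign at the zero, unless the zero is at the ends of the string.

So the state is one period of the solution of section 2.4. The only freedom is in the origin of $\sigma$ and the initial values of $\varphi$ and $w$. In particular it satisfies $|U_\pm|=1$.

### B.2 Compactness

Consider a sequence of states with

$$J_n\to J,\qquad p_n\to p,\qquad E_n-\nu Q_n\to G(\nu).$$

We claim that a subsequence converges, in the distance (27), to one of the states of appendix B.1.

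Since $|P|\le1$, we have $J_n\le L_n\le E_n$ and $|Q_n|\le E_n$. Because $\nu<1$, the energies are bounded, and $L_n$ is bounded above and away from zero. The average of $\cosh\rho$ is then bounded. Together with $|X_n'|\le1$, this shows that the curves stay in a compact region.

By the Arzelà-Ascoli theorem and weak compactness we can pass to a subsequence for which $L_n$ converges, $X_n$ converges uniformly, and $X_n'$ and $P_n$ converge weakly in $L^2$. The conditions $|U_\pm|\le1$ are convex, so the limit is a relaxed state. The charges (8) and the condition (9) pass to the limit.

The limit therefore has $E-\nu Q=G(\nu)$. By appendix B.1 it is a ground state, and it has $|U_\pm|=1$. So the $L^2$ norms of $U_{\pm,n}$ converge to the norms of their weak limits, and the convergence is strong. This proves the claim.

If the statement in section 3.3 were false, there would be a sequence of states whose charges approach those of the ground state, but which stay a distance $\delta_1$ from all its images under the symmetries. This contradicts the claim.

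### B.3 The range of Q

Fix $J$ and $p$, and let $E(\nu)$ and $Q(\nu)$ be the charges of the state that minimizes $E-\nu Q$. Let $\nu_n\to\nu<1$. Minimality gives

$$E(\nu_n)-\nu_nQ(\nu_n)\le E(\nu)-\nu_nQ(\nu),$$

and the right hand side tends to $G(\nu)$. So $E(\nu_n)$ and $Q(\nu_n)$ are bounded. Using also (15), we get $E(\nu_n)-\nu Q(\nu_n)\to G(\nu)$. Applying appendix B.2 to every subsequence, we find $Q(\nu_n)\to Q(\nu)$. Thus $Q(\nu)$ is continuous.

To see that it is unbounded, note that any state obeys

$$J+Q\le\int d\sigma\,|P|,\qquad J\le\sqrt A\,E,\qquad \int d\sigma\,|X'|\ge2\sqrt A\,\sin\tfrac p2 .$$

The last inequality holds because, by (9), the curve $Z(\sigma)$ can be cut at the point $Z_0$ of largest modulus and rejoined into a path from $Z_0$ to $e^{ip}Z_0$. Since $E\ge\int d\sigma\sqrt{P^2+X'^2}$, the triangle inequality gives

$$E^2\ge(J+Q)^2+\frac{4J^2}{E^2}\sin^2\frac p2 . \tag{B.1}$$

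Suppose that $Q(\nu)$ stayed bounded as $\nu\to1$. Then (16) would imply that $E(\nu)$ is bounded and that $E(\nu)-J-Q(\nu)<2s_0\to0$. This contradicts (B.1). Since $Q(0)=0$, the function $Q(\nu)$ takes every nonnegative value.
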